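# Coulomb Gap and Almost Activated Hopping in Granular Metals with Random Surface Energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the exact ground state of a dilute three-dimensional composite whose metal grains have widely different sizes and are charged by Gaussian fluctuations of their surface energy. Both the charging energy and the unscreened intergrain interaction are retained. We prove that there is no hard gap, but that the fraction of grains with a level within $\varepsilon$ of the chemical potential is at most $\exp(-1/\varepsilon)$, up to logarithms in the exponent. The disorder has a fixed finite strength, no random background charges are assumed, and the bounds are uniform in the sample size. It follows that the Miller–Abrahams network of such a composite obeys no variable range hopping law as $T\to0$: its activation energy decreases at most logarithmically with temperature.

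---

On the insulating side of the percolation threshold a granular metal conducts by hopping, and the observed law $\ln\sigma\propto-T^{-1/2}$ is usually traced to the Coulomb gap [1,2]. A soft gap can form only if the grains are charged in the ground state. This charging has been attributed to fluctuations of quantum levels [3,4] and to donors in the insulator [5,6].

Baskin and Entin [7] observed that the surface energy of the electron gas shifts the chemical potential of a grain by an amount comparable with its charging energy, however large the grain is. Neglecting the interaction between grains, they found that a sufficient spread of these shifts produces a "gapless Hubbard insulator". It has a flat density of states and obeys the hopping law $1/4$. The intergrain interaction was only estimated, and was expected to give the law $1/2$ at the lowest temperatures.

The effect of this interaction is a long-standing question. Stability against one-electron transfers suggests a density of states $\propto\varepsilon^2$ [1]. Efros [8] argued that in three dimensions soft dipole excitations reduce it to $\exp(-\varepsilon^{-1/2})$. Baranovskii, Shklovskii and Efros [9] included the joint action of many dipoles and obtained $\exp[-1/(\varepsilon\ln^{7/4}(1/\varepsilon))]$. These arguments treat the dipoles as statistically independent and estimate their density self-consistently. The exponential depletion has not been seen in simulations [10,11], and we know of no published proof of it.

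The purpose of this Letter is to treat surface-energy disorder with the full interaction and with stability against all many-electron rearrangements. We prove that the system stays gapless, and that the law of Ref. [9] holds as an upper bound, with a larger power of the logarithm. We then show that one-electron hopping is almost activated.

Let us specify the model. The sample is a cube divided into cells. The side of a cell is the unit of length, and $e^2/\kappa=1$. Grain $i$ has center $x_i$ and radius $R_i$. The contents of different cells are independent and identically distributed, with three properties.

(i) A cell contains at most $n_0$ grains, with $0<R_{\min}\le R_i\le R$. One of them, called the host, has radius at least $R/2$.

(ii) The composite is dilute: $R\le\delta$, and $R_i\le\delta r_{ij}$ for all $j\ne i$.

(iii) There is a square of side $d$ such that, with positive probability, a cell contains four grains near its corners, at distance at least $1/4$ from the other grains and from the faces of the cell. The joint density of the four positions is bounded below near the corners.

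We shall need $d$ small, so (iii) says that the composite is amorphous and contains some sufficiently small grains. An example is a host at the center of each cell and four more grains with uniformly distributed positions and radii, restricted so that (ii) holds.

The energy of integer charges $q_i$ is

$$H=\tfrac12\,qGq+w\cdot q,\qquad G_{ii}=1/R_i,\quad G_{ij}=1/r_{ij}.\tag{1}$$

The matrix $G$ is positive definite, being the Coulomb matrix of disjoint charged spheres. Here $w_i$ is the surface-energy shift of Ref. [7], counted from the fixed chemical potential. For a given geometry the $w_i$ are independent Gaussians, with arbitrary means $\bar w_i$ and standard deviations $W_i\in[W_0,W_1]$, $W_0>0$. Their joint density is denoted by $\gamma$.

A change $q\to q+Z$ costs

$$E(Z)=y\cdot Z+\tfrac12ZGZ,\qquad y=w+Gq .$$

Let $e_i$ be the unit charge on grain $i$. In the ground state, $\varepsilon_i=\min E(\pm e_i)$ is the distance from the chemical potential to the nearest level of this grain. We call the grain *soft* if $\varepsilon_i\le\varepsilon$. The result for the ground state is the following.

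*Let $\delta$ be small enough, depending on $n_0$, and let $d\le d_0(n_0,R,W_0)$. Then the following holds for all sufficiently small $\varepsilon$, uniformly in the sample size and in $m$. If $m$ cells have centers $z_l$ at distance at least $1/\varepsilon$ from the surface, and $\sum_{l'\ne l}|z_l-z_{l'}|^{-2}\le\varepsilon^4$ for every $l$, then*

$${\rm Prob}(\text{each of these cells has a soft grain})\le\exp\left[-\frac{m}{\varepsilon\ln^{125}(1/\varepsilon)}\right].\tag{2}$$

*On the other hand, for every host,*

$${\rm Prob}(\varepsilon_i\le\varepsilon)\ge\exp(-C'/\varepsilon^3).\tag{3}$$

With $m=1$, Eq. (2) bounds the integrated density of states. Larger $m$ will be needed for the conductivity. Throughout, positive constants $C,c$ depend only on $n_0,R,W_0$, and in particular not on $d$ or $R_{\min}$. Primed constants may depend on all parameters except the sample size and the means $\bar w_i$.

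The proof of (2) compares two estimates. We relax the stability conditions slightly, and show that the mean number of stable states stays below $e^{Km/10}$, where $K$ is $1/\varepsilon$ up to logarithms. We then show that the same relaxation multiplies the weight of a state without soft dipoles by $2^{Km/2}$. Such states must therefore be rare. No independence of excitations is assumed.

Let us begin with stability. For a positive definite matrix $G$, let $\mathcal P(G)$ be the set of $y$ with $y\cdot Z+\frac12ZGZ\ge0$ for all integer $Z$. It is a convex polytope, a Voronoi cell, and its translates by the vectors $Gq$ tile space. A state is the ground state exactly when $y\in\mathcal P(G)$. Then $|y_j|\le G_{jj}/2$.

It is enough to test $Z=\pm e_j$ and those $Z$ for which $|(GZ)_j|\le G_{jj}$ for all $j$. We call these *relevant*. Indeed, if $(GZ)_j>G_{jj}$, then $Z-e_j$ is shorter than $Z$ in the metric $G$, and $E(Z)>E(e_j)+E(Z-e_j)$.

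Write $V_Z(x)=\sum_jZ_j/|x-x_j|$. Let $A_s$ denote averaging over a ball of radius $s$, and put $V_Z^s=A_sA_sV_Z$. We abbreviate $V_Z^{1/16}(x)$ as $\tilde V_Z(x)=v_x\cdot Z$. This smoothing changes the potential of a charge only within distance $1/8$ of it.

The first tool is a screening estimate. *For real $Z$,*

$$|(GZ)_j|\le\beta/R_j\ \ \text{for all } j\quad\Longrightarrow\quad|Z_j|\le C_0\beta,\quad|\tilde V_Z|\le C_0\beta/R,\tag{4}$$

*where the integer $C_0$ depends only on $n_0$.*

In this proof all constants depend only on $n_0$. Let $Z_*=\max|Z_j|$ and $V_*=\max|\tilde V_Z|$. By (ii),

$$|Z_j+R_j\tilde V_Z(x_j)|\le\beta+C\delta Z_* ,$$

so $Z_*\le2(\beta+RV_*)$. We may assume $\tilde V_Z(x)=V_*$, where by the maximum principle $x$ is within $1/8$ of a grain.

In the ball $B(x,19)$ the function $\tilde V_Z$ differs from a harmonic one by at most $CZ_*$. Harnack's inequality therefore gives $\tilde V_Z\ge V_*-CZ_*$ in $B(x,11)$. In that ball $Z_j\le-R_jV_*+\beta+C\delta Z_*$.

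Now $\tilde V_Z(x)$ minus its mean over the sphere of radius 10 is nonnegative, and equals $\sum k_jZ_j$. Here $0\le k_j\le C$, $k_j=0$ outside $B(x,11)$, and $k_j\ge c$ for a host within distance 3 of $x$. Hence $cRV_*\le C(\beta+\delta Z_*)$, which gives (4) for small $\delta$. The same proof works if one grain is removed and some radii are multiplied by $4/3$.

Applied to $G^{-1}e_j$ and $G^{-1}v_x$, Eq. (4) gives

$$e_jG^{-1}e_j\le C,\qquad v_xG^{-1}v_x\le C.\tag{5}$$

Let us turn to the statistics. The ground-state vector $y$ has on $\mathcal P(G)$ the density $\Theta(y)=\sum_q\gamma(y-Gq)$. Introduce $\langle u,u'\rangle=\sum u_ju_j'/W_j^2$, with norm $\|u\|$. The potential $v_x-v_{x'}$ of two opposite charges has a squared norm that grows with $|x-x'|$, so it is a large perturbation of $\gamma$. It is not a large perturbation of $\Theta$. *For every $y$, and all $x,x'$ in the sample,*

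$$-\partial_u^2\ln\Theta(y)\le C\qquad\text{for } u=v_x-v_{x'}\ \text{ and for } u=e_j .\tag{6}$$

We use the variance inequality of Hammersley, Chapman and Robbins [12]. A different Hessian bound for periodic Gaussians is given in Ref. [13].

Let a bar denote the average over the points $w=y-Gq$ with weights $\gamma(w)/\Theta(y)$, and put $\xi_u=\langle u,w-\bar w\rangle$. Then $-\partial_u^2\ln\Theta=\|u\|^2-{\rm Var}\,\xi_u$, which settles the case $u=e_j$.

If $u=GZ$ with integer $Z$, a shift of the summation variable shows that $f_u=\exp(\xi_u-\|u\|^2/2)$ satisfies $\overline{f_ug(w)}=\overline{g(w+u)}$. Put $F_u=(f_u-f_{-u})/2$. For two such vectors $u,u'$ and an arbitrary $u''$,

$$\overline{F_u}=0,\qquad\overline{F_u\xi_{u''}}=\langle u,u''\rangle,\qquad\overline{F_uF_{u'}}=\sinh\langle u,u'\rangle .$$

For a bond $b$ joining the hosts $i,j$ of adjacent cells put $u_b=G(e_i-e_j)$, and let $J_{bb'}=\langle u_b,u_{b'}\rangle$. For any $u$ and any real $c_b$, the inequality ${\rm Var}(\xi_u-\sum c_bF_{u_b})\ge0$ reads

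$$-\partial_u^2\ln\Theta\le\Big\|u-\sum_bc_bu_b\Big\|^2+\sum_{b,b'}c_bc_{b'}(\sinh J_{bb'}-J_{bb'}).\tag{7}$$

Let $h,h'$ be the hosts of the cells containing $x,x'$. Take for $c_b$ the unit flow from $h$ to $h'$ along two nearly straight lattice paths through an intermediate cell, averaged over all intermediate cells. Then

$$|c_b|\le C(1+|b-x|)^{-2}+C(1+|b-x'|)^{-2},\qquad\sum c_bu_b=G(e_h-e_{h'}).$$

The vectors $v_x-Ge_h$ and $u_b$ are bounded and decay as the inverse square of the distance. So the first term of (7) is bounded, and $|J_{bb'}|\le C(1+|b-b'|)^{-1}$. The kernel in the second term is then at most $C(1+|b-b'|)^{-3}$. This function is summable to the power $7/6$, and $c_b$ is summable to the power $7/4$, so Young's inequality proves (6).

We can now count the states which become stable when the conditions are relaxed. *For any positive semidefinite matrix $D$,*

$$\ln\sum_q{\rm Prob}\big(w+Gq\in\mathcal P(G+D)\big)\le{\rm tr}\,G^{-1}D+\tfrac12\sup_ZZDZ+\sup_y{\rm tr}\,(-D\nabla\nabla\ln\Theta),\tag{8}$$

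*where $Z$ runs over the real vectors with $(G+D)Z\in\mathcal P(G+D)$.*

The sum equals the integral of $\Theta$ over $\mathcal P(G+D)$. Substitute $y=(G+D)Z$ and $y'=GZ$. The Jacobian is $\det(1+G^{-1}D)\le\exp{\rm tr}\,G^{-1}D$, and $y'$ runs over one period of $\Theta$. Moreover $\Theta(y)\le e^{ZDZ/2}\,\Theta^*(y')$, where

$$\Theta^*(y')=\max_t\ \Theta(y'+D^{1/2}t)\,e^{-|t|^2/2}.$$

We integrate $\Theta^*$ by Alexandrov's contact-set method [14]. At the maximum, the point $y''=y'+D^{1/2}t$ satisfies $y'=y''-D\nabla\ln\Theta(y'')$, and the matrix $1-D^{1/2}(\nabla\nabla\ln\Theta)D^{1/2}$ is positive semidefinite. Its determinant is the Jacobian of the map $y''\mapsto y'$, and is at most $\exp{\rm tr}(-D\nabla\nabla\ln\Theta)$. Since $\Theta^*(y')\le\Theta(y'')$, and $\Theta$ integrates to one over a period, (8) follows.

The last tool uses the discreteness of charge. *For integer $Z$, any constant $V_0$, and $i=0,1,2$,*

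$$|\nabla^i(V^s_Z-V_Z^{2s})(x)|\le Cs^{-2-i}\int_{B(x,5s)}(V_Z-V_0)^2,\tag{9}$$

$$|\nabla^i(V_Z^s-V_0)(x)|\le Cs^{-3/2-i}\Big[\int_{B(x,2s)}(V_Z-V_0)^2\Big]^{1/2}.\tag{10}$$

Equation (10) is the Cauchy–Schwarz inequality. For (9), let $Q_t(x')$ be the charge in $B(x',t)$, with $t=s$ or $2s$. For $x'\in B(x,2s)$ it is obtained from $V_Z-V_0$, cut off outside $B(x,5s)$, by applying $-\nabla^2/4\pi$ and integrating over the ball. The Fourier multiplier of this operation is at most $Cs$. Since $Q_t$ is an integer,

$$\int_{B(x,2s)}|Q_t|\le\int_{B(x,2s)}Q_t^2\le Cs^2\int_{B(x,5s)}(V_Z-V_0)^2 .$$

Finally, $V^s_Z-V^{2s}_Z$ is the convolution of $(3/4\pi s^3)(Q_s+Q_{2s}/8)$ with $(A_s-A_{2s})|x|^{-1}$. The latter kernel vanishes for $|x|>2s$, and its $i$-th derivatives are at most $Cs^{-1-i}$. This proves (9).

Let us now choose the dipoles. Dipoles with small moments interact weakly and survive best, as was noticed in Ref. [9]. Let $r$ be a large power of two, $\ell=\ln r$, and

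$$p=\ell^{-2},\quad\omega=\frac p{4r^2},\quad M=\lfloor r^3\ell^{-25}\rfloor,\quad K=\lfloor r\ell^{-60}\rfloor,\quad k=\lfloor K\ell^{-2}\rfloor .\tag{11}$$

We take the largest $r$ for which $k\omega/2\ge\varepsilon$. Then $r\ll1/\varepsilon$ and $K\ge c/[\varepsilon\ln^{124}(1/\varepsilon)]$. The symbol $o(1)$ refers to $r\to\infty$.

Fix a unit vector $\mathbf n$, and displace the first corner of the square in (iii) by $p\mathbf n$. A *quartet* is a group of four grains as in (iii), lying within $p/100$ of the resulting four points. Its excitation $X=e_1-e_2+e_3-e_4$, with signs alternating around the square, is neutral and has a dipole moment within $p/25$ of $p\mathbf n$. For a function $f$, the sum $X\cdot f=\sum X_jf(x_j)$ satisfies

$$|X\cdot f|\le C\big(p\sup|\nabla f|+d^2\sup|\nabla\nabla f|\big),\tag{12}$$

with the suprema taken over the convex hull of the quartet.

A cell contains a quartet with probability at least $c'p^{12}$. Hence, except with probability $e^{-M}$, at least $M$ cells of the ball $B(z_l+r\mathbf n,r/10)$ contain quartets. We fix $M$ quartets in distinct cells for each center $z_l$ where this is possible, and ignore the other centers.

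For a center $z$, define on $\Omega=B(z,20r)$ the weight

$$\nu(x)=\frac1M\sum_X\nu_X(x),\qquad\nu_X(x)=(1+|x-x_X|)^{-4}+\ell^{-1}(1+|x-x_X|)^{-3},$$

where $x_X$ is the position of the quartet. Then $\int_\Omega\nu\le C$ and $c/(r^3\ell)\le\nu\le C/M$. Let $V_0$ be the mean of $\tilde V_Z$ with weight $\nu$, and introduce the quadratic form

$$D_z(Z)=\int_\Omega\nu\,(\tilde V_Z-V_0)^2+\sum_{x_j\in\Omega}\nu(x_j)Z_j^2 .\tag{13}$$

Its second term controls $V_Z-\tilde V_Z$, so that

$$\int_{B(z,10r)}\nu\,(V_Z-V_0)^2\le CD_z(Z).\tag{14}$$

The relaxed matrix is $G_\theta=G+\tau\sum_l\theta_lD_{z_l}$, where $0\le\theta_l\le K$ and $\tau\le1$ is a constant. The added term is small:

$$|((G_\theta-G)Z)_j|\le o(1)\,\big(\max|Z_i|+\max|\tilde V_Z|\big).$$

Indeed, the center nearest to $x_j$ contributes a factor $CKr^2/M$. Each other center contributes $CKr/|x_j-z_l|^2$, because $\nu(\tilde V_Z-V_0)$ has zero integral. By (4), all real $Z$ with $|(G_\theta Z)_j|\le(G_\theta)_{jj}$ for every $j$ therefore satisfy

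$$|Z_j|\le C,\qquad|\tilde V_Z|\le C.\tag{15}$$

In particular this holds for the relevant $Z$.

The form $D_z$ is a mixture, of bounded total weight, of the squares of $(v_x-v_{x'})\cdot Z$ and of $Z_j$. By (5), (6) and (15), each term on the right of (8) is at most $C\tau Km$. We fix $\tau$, independently of $d$, so small that

$$\sum_q\gamma_q\big(\mathcal P(G_\theta)\big)\le e^{Km/10}\qquad\text{when all }\theta_l=K.\tag{16}$$

Here $\gamma_q$ is the Gaussian distribution of $y=w+Gq$. Its mean is $\bar y=\bar w+Gq$.

Let us find what a single state $q$ gains from the relaxation. Call a quartet *regular* if $|\bar y_j|\le1/R_j+3W_j$ for its four grains. At some of the centers choose a set $\mathcal X_l$ of at least $M/3$ regular quartets, and put

$$\Pi(\theta)=\mathcal P(G_\theta)\cap\big\{E(X)\ge\omega(1-\theta_l/2K)\ \text{ for all } l \text{ and } X\in\mathcal X_l\big\}.$$

The energy $E$ is always computed with the original $G$. These polytopes grow with every $\theta_l$. The central claim is this:

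*At any chosen center, raising $\theta_l$ by one at least doubles $\gamma_q(\Pi)$.*

We suppress the index $l$, write $D=D_{z_l}$, and assume $\gamma_q(\Pi(\theta))>0$. If the weight doubles before $\theta+\frac12$, there is nothing to prove. Otherwise $d\ln\gamma_q(\Pi)/d\theta\le2$ at some $\theta_*\in(\theta,\theta+\frac12)$.

Put $\Pi_*=\Pi(\theta_*)$. For its face with integer normal $Z$, let $\rho_Z$ be the surface integral of the Gaussian density, divided by $|Z|\gamma_q(\Pi_*)$. The stability thresholds recede at the rate $\tau D(Z)/2$. The quartet thresholds at this center recede at the rate $\omega/2K$, which is larger than $\tau D(X)/2\le C/M$. Therefore

$$\sum_Z\rho_ZD(Z)\le4/\tau .\tag{17}$$

The quartet faces of other centers are omitted from this sum, since they are parallel to all the displacements used below.

Consider a quartet $X$, and a bounded excitation $Z'$ of the other grains with bounded $\tilde V_{Z'}$. Since the quartet is isolated, and $|\tilde V_X|\le C(1+|x-x_X|)^{-2}$,

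$$XG_{\theta+1}Z'=X\cdot\tilde V_{Z'}+\tau(\theta+1)\int_\Omega\nu\,\tilde V_X(\tilde V_{Z'}-V_0)+O(r^{-3}).$$

The last term comes from the other centers. We separate the scales below $r$ by defining a vector $u_X$, supported within $4r$ of the quartet:

$$u_X\cdot Z=X\cdot(\tilde V_Z-V^r_Z)+\tau(\theta+1)\int_{B(x_X,r)}\nu\,\tilde V_X(\tilde V_Z-V_Z^r).\tag{18}$$

It has three properties:

$$|XG_{\theta+1}Z'-u_X\cdot Z'|\le C\frac pr\sqrt{\ell D(Z')}+Cr^{-3},\tag{19}$$

$$\sum_X|u_X\cdot Z|\le CM\,[d^2+o(1)]\,D(Z)\quad\text{for all integer } Z,\tag{20}$$

$$\|u_X\|\le Cd^2+o(1).\tag{21}$$

To check (19), note that (10), (12) and (14) bound $X\cdot V^r_{Z'}$ by its first term. The integral of $\nu\tilde V_X(V^r_{Z'}-V_0)$ over $B(x_X,r)$ contributes at most $CK(r/M)\sqrt{\ell D}$, by (10). The integral over the rest of $\Omega$ contributes at most $CK\sqrt{D/(Mr)}$, by the Cauchy–Schwarz inequality. Both are smaller than the first term.

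To check (20), write $\tilde V_Z-V_Z^r$ as the sum of $V^s_Z-V_Z^{2s}$ over $s=\frac1{16},\frac18,\dots,\frac r2$. By (9) and (12), the first term of (18) is at most

$$C(p\ell+d^2)\int_{B(z,10r)}\nu_X(V_Z-V_0)^2 ,$$

and we sum over $X$ using (14). For the second term, $\sum_X|\tilde V_X|\le Cr$, while (9) and (14) give $\int_{B(z,3r)}|\tilde V_Z-V_Z^r|\le Cr^4\ell D(Z)$. Its sum over $X$ is thus at most $CKr^5\ell D/M=o(1)MD$.

In (21), the first term of (18) has components at most $Cp(1+t)^{-2}+Cd^2(1+t)^{-3}$ at distance $t$ from the quartet. The second has at most $Cr^3$ nonzero components, each at most $CK\ell/M$.

Put $\lambda_X=\sum_Z\rho_Z|u_X\cdot Z|$. By (17), (20) and (21), if $d$ is small enough, then at least half of the quartets in $\mathcal X$ have $\lambda_X\le1/20$ and $\|u_X\|\le1/20$. For these,

$$\gamma_q\{y\in\Pi_*:\ y+u_X\in\Pi_*\}\ge\tfrac12\gamma_q(\Pi_*).\tag{22}$$

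To see this, condition on $\Pi_*$ and put $\xi=\langle u_X,y-\bar y\rangle$. By the divergence theorem the mean of $\xi$ is at most $\lambda_X$ in absolute value. Its variance is at most $\|u_X\|^2$, because restricting a Gaussian to a convex set does not increase the variance of a linear function [15]. So $|\xi|>1$ has probability at most $1/10$.

If $|\xi|\le1$ and the segment from $y$ to $y+u_X$ leaves $\Pi_*$, the density at $y$ is at most $e^{3/2}$ times that at the exit point. Such $y$ have probability at most $e^{3/2}\lambda_X<1/4$. This proves (22).

Take $y$ in the set (22), and change only its four coordinates on the quartet. These fix the four energies $E_\alpha=E(X_\alpha e_\alpha)$. Choose $E_1,E_2,E_3$ within $1/(100d)$ of $(4-\sqrt2)/(4d)$, and choose $E_4$ so that

$$\omega\Big(1-\frac{\theta+1}{2K}\Big)\le E(X)<\omega\Big(1-\frac{\theta+1/2}{2K}\Big).\tag{23}$$

Then $E_4$ is within $4/(100d)$ of the same value. An excitation $Y=\sum n_\alpha X_\alpha e_\alpha$ of the quartet costs

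$$E(Y)=\sum_\alpha\Big[n_\alpha E_\alpha+\frac{n_\alpha(n_\alpha-1)}{2R_\alpha}\Big]+\sum_{\alpha<\alpha'}\frac{n_\alpha n_{\alpha'}X_\alpha X_{\alpha'}}{r_{\alpha\alpha'}} .$$

For an exact square with equal $E_\alpha$, flipping one corner, one side, one diagonal or three corners costs respectively $0.65/d$, $0.29/d$, $2/d$ and $0.65/d$, to two decimal places. If some $n_\alpha\notin\{0,1\}$ and $n=\max|n_\alpha|$, the charging term is at least $n^2/(5\delta d)$, and the remaining terms are at least $-9n^2/d$. Allowing for the tolerances, and taking $\delta\le1/50$, we obtain $E(Y)\ge1/(5d)$ for all $Y\ne0,X$.

The new point lies in $\Pi(\theta+1)$. Indeed, split a relevant excitation as $Z=Y+Z'$, with $Z'$ vanishing on the quartet. Its relaxed energy at the new point is at least

$$E(Y)+\big[y\cdot Z'+\tfrac12Z'G_{\theta_*}Z'\big]+\tfrac\tau4D(Z')+YG_{\theta+1}Z'.\tag{24}$$

The bracket is nonnegative, which settles $Y=0$. For $Y\ne0,X$, the last term is at least $-C$ by (15), so (24) is positive for small $d$. For $Y=X$, the bracket plus $u_X\cdot Z'$ is nonnegative, because $y+u_X\in\Pi_*$. By (19), the expression (24) is then at least

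$$\frac\omega2-\frac{Cp^2\ell}{\tau r^2}-Cr^{-3},$$

which is positive since $p\ell\to0$. The energies of the other quartets have not changed.

The sets of new points obtained from different $X$ are disjoint, since $X$ is the only member of $\mathcal X$ below the threshold of $\Pi_*$. By regularity, the permitted values of the four coordinates have Gaussian weight at least $c'\omega/K$. By (22), the permitted values of the remaining coordinates have weight at least $\gamma_q(\Pi_*)/2$. Hence

$$\gamma_q(\Pi(\theta+1))\ge c'\,\frac{M\omega}K\,\gamma_q(\Pi(\theta)).$$

Since $M\omega/K\sim\ell^{33}/4$, the claim is proved.

It remains to apply the many-dipole stability condition of Ref. [9]. Suppose that a grain $o$ in the cell $z_l$ has $E(e_o)\le\varepsilon$. If instead $E(-e_o)\le\varepsilon$, we reverse the signs of $e_o$ and of all $X$ at this center, which affects none of the above. For every quartet of this center, $e_oGX\le-2\omega$.

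Suppose that $k$ of these quartets had $E(X)<\omega$ and mutual distances at least $r^{2/3}$. Their interactions are at most $Cp^2/|x_X-x_{X'}|^3$, so

$$E\Big(e_o+\sum X\Big)\le\varepsilon+k\big(\omega-2\omega+Cp^2\ell/r^2\big)<0,$$

which is impossible. Thus all quartets with $E(X)<\omega$ lie in fewer than $k$ balls of radius $r^{2/3}$ centered at quartets. These balls contain only $o(M)$ quartets.

Call a center *good* for $q$ if it has $M$ quartets, at least half of them regular. In the ground state an irregular quartet has $|w_j-\bar w_j|>3W_j$ for one of its grains. These events are independent and have probability at most $0.011$. Hence the probability that fewer than $m/2$ centers are good for the ground state is at most $2^m(2e^{-M})^{m/2}$.

Otherwise, take for $\mathcal X_l$ the regular quartets outside the balls, at each good center. Then $y\in\Pi(0)$. For a given $q$, the signs and the balls can be chosen in at most $[2(M+1)^k]^m\le e^{Km/10}$ ways. For each choice, repeated doubling gives $\gamma_q(\Pi(0))\le2^{-Km/2}\gamma_q(\mathcal P(G_\theta))$, with all $\theta_l=K$. Summing over $q$ by (16), and averaging over the geometry, we find that the probability in (2) is at most

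$$2^{-Km/2}e^{Km/5}+2^m(2e^{-M})^{m/2}\le e^{-Km/10}.$$

This proves (2).

Let us show that the gap is nevertheless not hard. Fix the geometry and a host $o$. Write $y=G(q-\bar q)+\eta$, where $\eta=w-\bar w$ and $\bar q=-G^{-1}\bar w$. After an integer shift of $q$ we may assume $|\bar q_j|\le\frac12$. From here on, vectors refer to the grains other than $o$.

Let $v_j=1/r_{oj}$, and let $v^L$ be the potential of a unit charge spread over $B(x_o,L)$. Let $D$ be diagonal, equal to $1/4R_j$ inside this ball and to zero outside. Let $G'$ be the restriction of $G$, minus $D$. For integer $n$, define the integer vector $q^n$ by

$$y^n=G'(q^n-\bar q)+\eta-\bar q_ov+nv^L\in\mathcal P(G').$$

Since $q^n$ minimizes an energy containing the term $nv^L\cdot q$, the number $\phi_n=v^L\cdot q^n$ does not increase with $n$.

For $|n|\le2L$, Eq. (4) applies to $q^n-\bar q+G'^{-1}\eta$ with bounded $\beta$. Hence $\phi_n$ varies by at most $C'$ over this range. So there is an $n\in[0,L]$ with $\phi_{n-C_0}-\phi_{n+C_0}\le C'/L$. Comparing the minimizers for $n$ and $n+j$, we obtain, for all $|j|\le C_0$ and all integer $Z'$,

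$$y^n\cdot Z'+\tfrac12Z'G'Z'+jv^L\cdot Z'\ge j(\phi_{n+j}-\phi_n)\ge-\varepsilon/2,\tag{25}$$

provided $L$ is an integer of order $C'/\varepsilon$.

Now replace $\eta$ by $\eta+n(v^L-v)-D(q^n-\bar q)$, which changes it only inside the ball. In the original model, the state with charge $n$ on $o$ and charges $q^n$ elsewhere then has $y=y^n$. Choose $\eta_o$ so that $\varepsilon/2\le E(e_o)\le\varepsilon$.

This is the ground state. A relevant excitation $je_o+Z'$ has $|j|\le C_0$, and the case $j=0$ is clear. For $j\ne0$, its energy is the left side of (25) plus

$$jE(e_o)+\frac{j(j-1)}{2R_o}+\Big[\tfrac12Z'DZ'+j(v-v^L)\cdot Z'\Big].$$

The bracket is nonnegative for $\delta\le1/(8C_0)$, and the first two terms add up to at least $\varepsilon/2$.

We estimate the weight of these configurations. By (4), the components of $g=G'^{-1}\eta$ and the number $v\cdot g$ have bounded variances. So with probability at least $\frac12$ we have $|v\cdot g|\le C'$ and $\sum(\eta_j^2+g_j^2)\le C'L^3$, the sum running over the ball. A part of this event of probability at least $1/(2L+2)$ has a single value of $n$.

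On that part, the replacement of $\eta$ is a piecewise translation. It is one-to-one up to a null set, because $q^n$ is recovered as the ground state at $q_o=n$. It multiplies the Gaussian density by at least $e^{-C'L^3}$. Finally, $\eta_o$ must lie in an interval of length $\varepsilon/2$ within $C'L$ of zero. Multiplying these factors proves (3).

Let us consider the conductivity. As in Ref. [7], we use the Miller–Abrahams network [16] built on the ground-state energies. Its conductances are

$$g_{ij}=\exp(-2r_{ij}/a-U_{ij}/T),$$

where $a$ is the localization length. For levels $\mu_i,\mu_j$, the activation energy of Ref. [7] is $\frac12(|\mu_i-\mu_j|+|\mu_i-\mu|+|\mu_j-\mu|)$. It satisfies

$$U_{ij}\ge\max(\varepsilon_i,\varepsilon_j).\tag{26}$$

If the electron–hole attraction is included for hops across the chemical potential, as is usual in the theory of the Coulomb gap, one has only

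$$U_{ij}\ge\min\{\max(\varepsilon_i,\varepsilon_j),\,E(e_i-e_j),\,E(e_j-e_i)\}.\tag{27}$$

Define $\sigma$ as the upper limit, for $L\to\infty$, of the mean conductance of a cube of side $L$, divided by $L$. *For all sufficiently small $T$,*

$$\sigma\le\exp\Big(-\frac{\varepsilon_T}{2T}\Big)\ \text{ under (26)},\qquad\sigma\le\exp\Big(-\frac{c'\varepsilon_T^3}{T}\Big)\ \text{ under (27)},\tag{28}$$

*where $\varepsilon_T^{-1}=\ln(1/T)\,[\ln\ln(1/T)]^{126}$.*

We first note that, for any set $S$ of grains, the joint density of the ground-state values $y_j$, $j\in S$, is at most $C'^{\,|S|}$. Fix these values, and fix $w$ outside $S$. The density is a sum of Gaussian factors over the compatible $q$, and such a $q$ is almost surely determined by its part on $S$. If two compatible states have $(w_j)_{j\in S}$ in the same unit cube, then by (4) their charges differ by at most $C_0$. So each unit cube contributes at most $(2C_0+1)^{|S|}$ terms. Summing the Gaussian over the cubes gives the bound.

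Take $\varepsilon=\varepsilon_T$. Put $\Delta=\varepsilon$ in case (26), and $\Delta=c'\varepsilon^3$ with small $c'$ in case (27). Let $m=\lceil\Delta/T\rceil$ and $\Lambda=T^{-3}$. Call a bond *strong* if $g_{ij}\ge e^{-\Delta/T}$. Such a bond has $U_{ij}\le\Delta$ and length at most $am/2$.

Suppose that a self-avoiding path of strong bonds leads from a given cell, at depth at least $5m\Lambda$, to the distance $4m\Lambda$. There are two possibilities.

In the first, every run of $m+1$ successive grains contains a soft one. Then there are soft grains at distances within $\Lambda/2$ of $3\Lambda,6\Lambda,\dots,3m\Lambda$ from the cell. Their cells satisfy the conditions of (2), and can be chosen in at most $(Cm\Lambda)^{3m}\le T^{-13m}$ ways. By the choice of $\varepsilon_T$, the total probability is at most $e^{-m}$.

In the second, some run has no soft grain. This can happen only in case (27). Each bond of the run then has $E(e_i-e_j)\le\Delta$ for one of its two orientations. Since $E(e_i-e_j)\ge2\varepsilon-1/r_{ij}$, its length is at most $1/\varepsilon$. There are at most $(Cm\Lambda)^3(C/\varepsilon^3)^m$ such runs. Each confines $m$ linearly independent differences $y_i-y_j$ to intervals of length $\Delta$, and so has probability at most $(C'\Delta)^m$. The total is again at most $e^{-m}$.

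We bound the conductance by the power dissipated in a trial potential. Let $f(x)$ be 0 in the quarter of the sample next to one electrode, 1 in the quarter next to the other, and linear in between. In each cluster of strong bonds of diameter at most $8m\Lambda$, give all grains the value of $f$ at one of them. Give every other grain the value $f(x_i)$.

The voltage on any bond is then at most $2(r_{ij}+16m\Lambda)/L$. Bonds that are not strong dissipate at most $T^{-C'}e^{-\Delta/T}L^{-2}$ per cell. Strong bonds dissipate only in the larger clusters, which meet a deep cell with probability at most $2e^{-m}$. The surface layer contributes nothing to $\sigma$ as $L\to\infty$. Hence $\sigma\le T^{-C'}e^{-\Delta/T}$, which proves (28).

According to (28), $\ln(1/\sigma)$ grows faster than $T^{-x}$ for every $x<1$. Thus neither the law $1/4$ nor the law $1/2$ can be the low-temperature limit of this network. If variable range hopping persists in the composite, it must use processes which the network omits. Many-electron hops of electronic polarons were proposed for this role in Ref. [8], and (28) does not exclude them.

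Let us state the limits of our treatment. We have neglected the level spacing and the hybridization of grains, and have used the Gaussian form of the disorder. The proof needs a sufficiently broad size distribution, and does not cover periodic arrays of equal grains. The powers of $\varepsilon$ in (2) and (3) do not match; the estimate of Ref. [9] suggests that the one in (2) is correct. The constants and the power of the logarithm are far from optimal, so the results are asymptotic and do not locate the crossover temperature. They do not conflict with the law $1/4$ of Ref. [7] at temperatures where the intergrain interaction is negligible.

In conclusion, a composite charged by Gaussian fluctuations of the surface energy remains gapless when the long-range interaction is included. Its density of states near the chemical potential is, however, exponentially small rather than flat or quadratic. The resulting one-electron hopping conductivity is activated up to logarithmic factors.

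---

[1] A. L. Efros and B. I. Shklovskii, J. Phys. C **8**, L49 (1975).

[2] I. S. Beloborodov, A. V. Lopatin, V. M. Vinokur, and K. B. Efetov, Rev. Mod. Phys. **79**, 469 (2007).

[3] S. T. Chui, Phys. Rev. B **43**, 14274 (1991).

[4] E. Cuevas, M. Ortuño, and J. Ruiz, Phys. Rev. Lett. **71**, 1871 (1993).

[5] J. Zhang and B. I. Shklovskii, Phys. Rev. B **70**, 115317 (2004).

[6] T. Chen, B. Skinner, and B. I. Shklovskii, arXiv:1204.4935.

[7] E. M. Baskin and M. V. Entin, arXiv:cond-mat/9909174.

[8] A. L. Efros, J. Phys. C **9**, 2021 (1976).

[9] S. D. Baranovskii, B. I. Shklovskii, and A. L. Efros, Sov. Phys. JETP **51**, 199 (1980).

[10] A. L. Efros, B. Skinner, and B. I. Shklovskii, Phys. Rev. B **84**, 064204 (2011).

[11] B. I. Shklovskii, arXiv:2403.19793.

[12] J. M. Hammersley, J. R. Stat. Soc. B **12**, 192 (1950); D. G. Chapman and H. Robbins, Ann. Math. Stat. **22**, 581 (1951).

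[13] O. Regev and N. Stephens-Davidowitz, arXiv:1502.04796.

[14] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order* (Springer, Berlin, 1983), Ch. 9.

[15] H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976).

[16] A. Miller and E. Abrahams, Phys. Rev. **120**, 745 (1960).
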